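# Nash Equilibria in Discounted-Sum Games: Beyond the Target Discounted-Sum Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The constrained existence problem asks whether a multiplayer graph game has an equilibrium whose payoffs lie in given intervals. For Nash equilibria in deterministic discounted-sum games, it is known to be co-recursively enumerable and at least as hard as the target discounted-sum problem. Its decidability is open.

We prove that it is undecidable, with a fixed number of players, as soon as a single rational number has a dense orbit under $x\mapsto bx \bmod 1$, where $b$ is the inverse of the discount factor. That hypothesis is expected to hold whenever $b$ is not an integer, but it is unproved. The natural conjecture that implies it also implies that the target discounted-sum problem is decidable. Without any hypothesis, we obtain undecidability when the rewards may involve one fixed computable real number.

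We also prove, unconditionally, that the constrained existence problem of subgame-perfect equilibria in Büchi games is decidable in polynomial time.

## 1. Introduction

Imagine several towns that share a water treatment plant and agree on a schedule for using it. Each town may leave at certain dates, against a fixed compensation. The schedule is stable if, at each of those dates, the discounted value of what the town will receive covers that compensation. A town that stays is thus owed a debt, which grows with interest and is repaid in installments.

Debts look like a poor kind of memory. They all grow at the same rate, they must remain bounded, and they cannot be stored for later. We will see that they can nevertheless check the runs of a counter machine.

### 1.1 The problem

In his thesis, Brice [7] studies the constrained existence of Nash equilibria (NEs) in parity, mean-payoff, energy and discounted-sum games. Its decidability is settled in the first three classes. In the last one, the problem is shown to be co-recursively enumerable, and at least as hard as the following long-standing open problem.

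**Problem 1 (Target discounted-sum problem, TDS).** Given rationals $0<\beta<1$, $c$, $c'$ and $t$, is there a sequence $(u_n)\in\{c,c'\}^\omega$ with $\sum_n u_n\beta^n=t$?

One may hope that TDS is the only obstacle. We give strong evidence that it is not: under one conjecture on expansions in rational bases, TDS is decidable and the equilibrium problem is undecidable.

### 1.2 Related works

**Discounted sums.** Boker, Henzinger and Otop [6] relate TDS to expansions in non-integer bases. Its stochastic counterpart was recently solved [3], while TDS itself and the universality problems for discounted-sum automata are still listed as open [3, 5]. The two bounds recalled above first appeared in [9]. Equilibria with threshold goals and integer bases are studied in [16]. The undecidability results of Ummels and Wojtczak [20] rely on randomness, which our games do not have.

**Techniques.** Accepting exactly the incorrect encodings of a computation is a classical method, used for instance for timed automata [2]. So is encoding counters by geometric progressions of durations [14]. Lemma 4 uses the digit algorithm of rational base number systems [1]. What we add is a way to measure durations with debts, and a way to replace a universal quantifier, which NEs do not offer, by the expansion of one number.

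**Büchi games.** The constrained existence problem in Büchi games is polynomial for NEs [19] and for weak subgame-perfect equilibria [12]. For subgame-perfect equilibria (SPEs) it is in $\mathsf{NP}$ [8], and membership in $\mathsf P$ is Open Problem 1 of [7].

### 1.3 Structure and contributions

Section 2 gives the background. Section 3 reduces the existence of a stable schedule to that of an NE. Section 4 shows how to check that one duration is a fixed multiple of another, and Section 5 encodes computations with such durations. Section 6 builds a schedule that is forced to display every finite word.

Section 7 proves our main result, Theorem 1. That theorem is unconditional, but it applies to games with rational rewards only under a number-theoretic hypothesis (Corollary 1). We do not know how to remove that hypothesis. Section 8 is independent of the others and treats Büchi games (Theorem 3).

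## 2. Background

### 2.1 Games

A *game* consists of a finite directed graph $(V,E)$ in which every vertex has a successor, an initial vertex, a finite set of players, a partition $(V_i)_i$ of $V$, and a payoff function $\mu_i$ on infinite paths (*plays*) for each player $i$. A *strategy* of player $i$ chooses a successor after each history that ends in $V_i$. Strategies are not randomized.

A strategy profile is an *NE* if no player can increase their payoff by changing their own strategy. It is an *SPE* if this holds after every history.

In a *discounted-sum game*, we have $\mu_i(\pi)=\sum_k\beta^k r_i(\pi_k\pi_{k+1})$, for a rational discount factor $0<\beta<1$ and reward functions $r_i$. Rewards are rational unless stated otherwise. In a *Büchi game*, player $i$ gets $1$ (*wins*) if a set $F_i$ is visited infinitely often, and $0$ otherwise.

**Problem 2 (Constrained existence).** Given a game and thresholds $x_i,y_i\in\mathbb Q\cup\{\pm\infty\}$, is there an equilibrium whose outcome $\pi$ satisfies $x_i\le\mu_i(\pi)\le y_i$ for every $i$?

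### 2.2 Expansions

Until the end of Section 7.1, we fix coprime integers $p>q\ge2$, and write $\beta=q/p$ and $b=p/q$.

The *orbit* $(x_k)$ and the *expansion* $(\varepsilon_k)$ of a real $\xi\in[0,1)$ are defined by
$$x_0=\xi,\qquad \varepsilon_k=\lfloor bx_k\rfloor,\qquad x_{k+1}=bx_k-\varepsilon_k.$$
Thus $x_k=\sum_{l\ge k}\varepsilon_l\beta^{l-k+1}$. A word over $\{0,1\}$ is *$g$-sparse* if any two of its $1$s are at distance at least $g$.

**Definition 1 (Rich number).** The number $\xi$ is *rich* if, for some $g\geq 1$, every finite $g$-sparse word occurs in its expansion.

**Lemma 1.** Every number whose orbit is dense in $[0,1)$ is rich. There exists a rich computable real number.

*Proof.* Choose $g$ with $\beta/(1-\beta^g)<1$. Let $w$ be an infinite $g$-sparse word, and let $y_k=\sum_{l\ge k}w_l\beta^{l-k+1}$. All the $y_k$ lie in $[0,1)$, and $y_{k+1}=by_k-w_k$. Hence $w$ is the expansion of $y_0$. Concatenating all finite $g$-sparse words, separated by $g$ zeros, gives a rich computable number.

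Now fix $n$. For every small enough $\eta\geq0$, the numbers $y_k+b^k\eta$ with $k\le n$ remain below $1$. The expansion of $y_0+\eta$ then starts with $w_0\cdots w_{n-1}$. A dense orbit enters this interval. ∎

Almost every real number has a dense orbit [17]. For rational numbers, the usual belief that a simply defined expansion is either periodic or random-looking takes the following form.

**Conjecture 1.** In every non-integer rational base, the orbit of every rational number of $[0,1)$ is finite or dense.

The orbit of $1/q$ is infinite, since $x_k$ then has denominator exactly $q^{k+1}$. So the conjecture makes $1/q$ rich. For $b=3/2$, density of that orbit amounts to $3/2$ belonging to Blanchard's class $C_5$ [4], as almost every real base does [18]. We know of no rational number whose orbit has been proved dense in a non-integer rational base.

From now on, we fix a rich number $\xi$ and a corresponding integer $g$. Its expansion does not end in zeros, so $0<x_k<1$ for every $k$. Every finite $g$-sparse word occurs at arbitrarily late positions, since we may prefix it with zeros.

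## 3. Promise graphs

### 3.1 From schedules to equilibria

**Definition 2 (Promise graph).** A *promise graph* is a finite directed multigraph with an initial vertex and $k\ge1$ *accounts*. For each account $i$, each edge $e$ carries a reward $r_i(e)\in\mathbb Q$, and possibly a *demand* $d_i(e)\in\mathbb Q+\mathbb Q\xi$. Along an infinite path $e_0e_1\cdots$ from the initial vertex, let
$$X_i(t)=\sum_{l\ge t}\beta^{l-t}r_i(e_l).$$
A demand $d_i(e_t)$ is *met* if $X_i(t)\ge d_i(e_t)$. The path is *feasible* if all its demands are met.

Elements of $\mathbb Q+\mathbb Q\xi$ are represented by two rational coefficients.

**Lemma 2.** From a promise graph, one can compute a discounted-sum game with $k+2$ players, discount factor $\beta$ and rewards in $\mathbb Q+\mathbb Q\xi$, with a player called Witness, such that a feasible path exists if and only if some NE gives Witness a payoff at most $0$.

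*Proof.* **Construction.** The players are the accounts $1,\dots,k$, *Solver* and *Witness*. Solver controls the vertices of the promise graph.

For each path $\rho=e_0\cdots e_k$, we add vertices $(\rho,1),\dots,(\rho,k)$, where $(\rho,j)$ is controlled by player $j$. A chain of $k+1$ edges leads through them from the source of $e_0$ to the target of $e_k$. Those edges give the accounts the rewards of $e_0,\dots,e_k$.

Suppose that $\rho$ is followed from time $t$. For $0\le l\le k$, the quantity $X_j(t+l)$ is an increasing affine function of $X_j(t+j)$, whose coefficients are rational and determined by $\rho$. So each demand of account $j$ along $\rho$ is equivalent to an inequality $X_j(t+j)\ge D$. For each such demand, we add an *exit* edge from $(\rho,j)$ to a fresh sink, with reward $D$ for player $j$.

We also add an exit from each vertex of Solver, so that she always has a move. Every exit gives Witness the reward $1$. All other rewards are $0$, including on the loops of the sinks.

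**Correctness.** Witness gets at most $0$ exactly in the plays with no exit, which correspond to the infinite paths of the promise graph. Consider a profile with such an outcome. Solver's payoff is constant, and Witness controls no vertex. Player $j$ can change the outcome only by taking an exit, at some time $t+j$, which changes their payoff by $\beta^{t+j}(D-X_j(t+j))$. The profile is therefore an NE if and only if the path is feasible. ∎

### 3.2 Forgiving debts

To use an account several times, we must be able to cancel its debt. We define
$$C=pq+1,\qquad \Gamma=1+\frac{C}{1-\beta},\qquad H=\Gamma+\frac{C+\beta\Gamma}{1-\beta}.$$
Note that $H>b$. Each of our rewards will be an *amount* in $[-C,C]$, possibly increased by a bonus $\beta\Gamma$. We say that an account is *cut at time $u$* if it receives that bonus on the edge $e_{u-1}$.

**Lemma 3.** Consider a demand $d$ made at time $s$. Let $u>s$ be the time of the next cut of that account, and let $S=\sum_{s\le l<u}\beta^{l-s}a_l$, where the $a_l$ are its amounts. If there is no such cut, set $u=\infty$ and $\beta^\infty=0$.

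1. If $S+\beta^{u-s}\ge d$, then the demand is met.
2. If the demand is met, then $S+H\beta^{u-s}\ge d$.

*Proof.* If $u=\infty$, then $X(s)=S$. Otherwise $X(s)=S+\beta^{u-s}(\Gamma+X(u))$, and $1\le\Gamma+X(u)\le H$. ∎

## 4. Measuring time

The integer $q\geq 2$ gives us a clock: with $n$ installments, one can leave a nonzero debt as small as $p^{-(n-1)}$, but no smaller.

Call a word $a=a_0\cdots a_{n-1}$ *proper* if its letters are integers of $[-pq,pq]$ and $q$ does not divide $a_0$. Its *value* is $\mathsf{val}(a)=\sum_k a_k\beta^k$.

**Lemma 4.** Let $n\ge1$. Every proper word of length $n$ satisfies $|\mathsf{val}(a)|\ge p^{-(n-1)}$, and some proper word of length $n$ has value exactly $p^{-(n-1)}$.

*Proof.* The integer $p^{n-1}\mathsf{val}(a)=\sum_k a_kq^kp^{n-1-k}$ is congruent to $a_0p^{n-1}$ modulo $q$. Hence it is nonzero.

For the second statement, let $N_n=1$. For $j=n,\dots,2$, choose $a_{j-1}\in\{0,\dots,p-1\}$ such that
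$$N_{j-1}=\frac{N_j-a_{j-1}q^{j-1}}p$$
is an integer. Let $a_0=N_1$. Then $\sum_k a_kq^kp^{n-1-k}=1$, which also shows that $q$ does not divide $a_0$.

It remains to bound $a_0$. The numbers $y_j=N_j/q^{j-1}$ satisfy $|y_n|\le1$ and $y_{j-1}=\beta(y_j-a_{j-1})$. If $|y_j|\le pq$, then $|y_{j-1}|\le q(q+1)\le pq$. So $|a_0|=|y_1|\le pq$. ∎

Let $A=\log p/\log b$. Then $A>1$ and $1/p=\beta^A$. We fix an integer $J$ with $b^J>(b+1)H$.

**Definition 3 (Triple).** A *triple* consists of three times $s<t<u$ and a proper word $a$ of length $n=t-s$, written at times $s,\dots,t-1$. Its *lag* is $\theta=(u-s)-A(n-1)$, so that
$$p^{-(n-1)}=b^{\theta}\beta^{u-s}.\tag{1}$$
The triple is *sound* if $0<\theta<J$. It is *exact* if $\mathsf{val}(a)=p^{-(n-1)}$ and $H<b^\theta\le bH$.

Exact triples are sound. Any two times $s<t$ extend to an exact triple: Lemma 4 gives the word, and exactly one integer $u$ gives a suitable lag. We have $u>t$ because $\theta>1$.

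A path may *object* to a triple in two ways, using two accounts $W^+$ and $W^-$. In both cases, these accounts are cut at time $u$ and not between $s$ and $u$. Amounts that are not mentioned are $0$.

- **Early objection.** Choose any proper word $a'$ of length $n$. At each time $s+k<t$, the account $W^\pm$ receives the amount $\pm a'_k$. Both accounts demand $0$ at time $s$.
- **Late objection.** This requires $u-s\ge J$. Choose a sign $\eta\in\{-1,1\}$. At each time $s+k<t$, the account $W^+$ receives $\eta a_k$. It receives an additional $-1$ at time $u-J$, and demands $0$ at time $s$.

An objection *succeeds* if its demands are met.

**Lemma 5.** If a triple is not sound, then some objection to it succeeds, whatever happens elsewhere on the path. If a triple is exact, then no objection to it succeeds.

*Proof.* Let $m=u-s$. We use Lemmas 3 and 4, and Equation (1).

**If $\theta\le0$.** Take $a'$ of value $p^{-(n-1)}\le\beta^m$. Then $\pm\mathsf{val}(a')+\beta^m\ge0$, and the early objection succeeds.

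**If $\theta\ge J$.** Then $m\ge J$ and $|\mathsf{val}(a)|\ge\beta^{m-J}$. The late objection succeeds when $\eta$ is the sign of $\mathsf{val}(a)$.

**If the triple is exact.** A successful early objection would give $b^\theta\beta^m\le|\mathsf{val}(a')|\le H\beta^m$, contradicting $b^\theta>H$. A successful late objection would give
$$b^\theta\beta^m=|\mathsf{val}(a)|\ge(b^J-H)\beta^m>bH\beta^m,$$
contradicting $b^\theta\le bH$. ∎

## 5. Encoding computations

A *two-counter machine* $\mathcal K$ has an initial state, a final state, and counters $1$ and $2$, initially zero. Each non-final state has one instruction. It either increments a counter, or tests a counter, branching on whether it is zero and decrementing it if it is not. Halting is undecidable, and complete for recursively enumerable problems [15].

We represent the counters with three *hands* $0,1,2$, each placed at some distance from an *anchor*. Triples multiply those distances by approximately $A$. Counter $i$ will be the number of extra multiplications that hand $i$ has undergone, compared with hand $0$.

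Let $\gamma=(A+J)/(A-1)$. We fix positive integers $K$ and $K'$ such that
$$K'+\gamma<K-\gamma\qquad\text{and}\qquad K+\gamma<A(K'-\gamma).\tag{2}$$
It suffices to take $K'$ large and $K=\lfloor K'+2\gamma\rfloor+1$.

**Definition 4 (Tape).** A *tape* for $\mathcal K$ is a finite word in which the following positions are marked:

- anchors $T_0<\dots<T_R$, where $T_0$ is the first position;
- for each hand $i$ and each *round* $1\le r<R$, positions $T_r<P_{r,i}\le Q_{r,i}<T_{r+1}$;
- for each hand $i$, a position $P_{R,i}>T_R$.

The first position carries a start flag. The last one comes after all marks and carries an end flag. These flags occur nowhere else. We require the following.

1. We have $P_{1,0}=T_1+K$ and $P_{1,1}=P_{1,2}=T_1+K'$.
2. Starting from the initial state, the rounds $1,\dots,R-1$ execute successive instructions of $\mathcal K$ and reach the final state. In round $r$, counter $i$ is considered zero if and only if $P_{r,i}<P_{r,0}$.
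3. An increment of counter $i$ *stretches* hand $i$. A decrement of counter $i$ stretches the two other hands. A test that finds zero stretches none. If hand $i$ is stretched in round $r$, then $(T_r,P_{r,i},Q_{r,i})$ is a triple. Otherwise $Q_{r,i}=P_{r,i}$.
4. For $1\le r<R$ and each hand $i$, both $(T_{r-1},T_r,T_{r+1})$ and $(T_{r-1},Q_{r,i},P_{r+1,i})$ are triples.

Each triple is written, with its three points and its proper word, on one of fifteen tracks. The stretches use one track per hand. The four triples of Item 4 use four tracks for each value of $r$ modulo $3$. Triples on the same track are then disjoint.

The alphabet $\Sigma$ of tapes is finite and independent of $\mathcal K$. The definition says nothing about lags. It only requires counting up to $K$, following the state of $\mathcal K$, checking the digits, and checking the order and coincidences of the marks in each round. Hence the tapes form a regular language, for which an automaton can be computed from $\mathcal K$.

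**Lemma 6.** If some tape has only sound triples, then $\mathcal K$ halts. If $\mathcal K$ halts, then some tape has only exact triples.

*Proof.* **The distances.** Assume that all triples are sound, and follow the distance $d$ from a hand to the current anchor.

A stretch replaces $d$ with $A(d-1)+\theta$. Moving to the next round replaces $d$ with $Ad+\theta-\theta'$, as one sees by subtracting the equations that define the lags of the two triples of Item 4. In both cases, the new distance differs from $Ad$ by less than $A+J$. After $e$ such operations from the initial distance $d_0$, we therefore have
$$|d/A^e-d_0|<\sum_{l\ge1}\frac{A+J}{A^l}=\gamma.\tag{3}$$

Let $e_i$ be the number of operations applied to hand $i$ before it reaches $P_{r,i}$. For $i\in\{1,2\}$, Inequalities (2) and (3) give $P_{r,i}<P_{r,0}$ if $e_i=e_0$, and $P_{r,i}>P_{r,0}$ if $e_i>e_0$.

**If some tape has only sound triples.** By Item 3 and induction on $r$, the difference $e_i-e_0$ is the value of counter $i$ after $r-1$ steps, and all tests are answered correctly. So the run of $\mathcal K$ reaches the final state.

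**If $\mathcal K$ halts after $R-1$ steps.** Take $T_0=0$ and $T_1$ large, and place the first hands as in Item 1. Then follow the run of $\mathcal K$, defining each new point as the third point of an exact triple.

By (2) and (3), the distances of the hands are positive, and bounded independently of $T_1$. On the other hand,
$$T_{r+1}-T_r\ge(A-1)(T_r-T_{r-1})-A,$$
so the $R$ gaps between anchors tend to infinity with $T_1$. For $T_1$ large enough, the marks thus come in the required order. By the first part of the proof, the order of the hands agrees with the tests of the run. ∎

## 6. A source of words

We now need all tapes to be submitted for inspection. An NE has only one outcome, so we force that outcome to display every word of $\Sigma^*$.

### 6.1 Generators

A *generator* outputs, on each edge, a digit $\varepsilon\in\{0,\dots,\lfloor b\rfloor\}$ freely chosen by the path. It has two accounts $L$ and $U$, which receive the amounts $\beta\varepsilon$ and $-\beta\varepsilon$.

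A *run* of the generator begins at time $0$, and a new one begins whenever the generator is *restarted*. Both accounts are cut at each restart. At the first step of a run, $L$ demands $\xi$ and $U$ demands $-\xi$. At every other step, $U$ demands $-1$.

**Lemma 7.** If every run outputs an initial segment of the expansion of $\xi$, then all these demands are met. Conversely, for every $n$ there is $\ell(n)$ such that, on a feasible path, every run of length at least $\ell(n)$, possibly infinite, starts with $\varepsilon_0\cdots\varepsilon_{n-1}$.

*Proof.* Consider a run of length $\ell\le\infty$ with digits $\varepsilon'_k$, and let $y_k=\sum_{k\le l<\ell}\varepsilon'_l\beta^{l-k+1}$.

**If the digits are those of $\xi$.** Then $x_k-\beta^{\ell-k}\le y_k\le x_k$, and the demands are met by Lemma 3.

**If the demands are met.** By Lemma 3, we have $|y_0-\xi|\le H\beta^\ell$, and $0\le y_k\le1+H\beta^{\ell-k}$ for $k<\ell$. Assume $\ell>n$, and suppose that the first digit differing from the expansion has index $k<n$. Then
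$$y_{k+1}=x_{k+1}+(\varepsilon_k-\varepsilon'_k)+b^{k+1}(y_0-\xi).$$
So $x_{k+1}+(\varepsilon_k-\varepsilon'_k)$ is within $2H\beta^{\ell-n}$ of $[0,1]$. But $\varepsilon_k-\varepsilon'_k$ is a nonzero integer, so that distance is at least $\min\{x_{k+1},1-x_{k+1}\}>0$. This is impossible once $\ell$ is large enough in terms of $n$. ∎

### 6.2 The stream

One generator produces too little information per step to spell a tape. We use $N=g\cdot\mathsf{card}\,\Sigma$ generators, called *writers*, numbered from $1$ to $N$ and labeled bijectively by the pairs $(c,\varphi)\in\Sigma\times\{0,\dots,g-1\}$.

At each step, the *stream* displays the letter $c$ if exactly one writer outputs a nonzero digit and its label has the form $(c,\varphi)$. Otherwise, it displays a letter $\#\notin\Sigma$.

One more generator, the *conductor*, is never restarted. Writer $j$ is restarted at time $\tau+1$ exactly when the conductor outputs nonzero digits at times $\tau-g-j$ and $\tau$, and none in between. These rules require only finite memory.

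**Lemma 8.** On every feasible path, every word $w\in\Sigma^*$ occurs in the stream.

*Proof.* For writer $j$, labeled $(c,\varphi)$, let $w^j$ be the binary word of length $|w|$ that has a $1$ at position $k$ if and only if $k\equiv\varphi\pmod g$ and $w_k=c$. That word is $g$-sparse. Choose a position $n_j$ at which it occurs in the expansion of $\xi$, in such a way that the $n_j$ are pairwise more than $2(g+N)$ apart.

Let $\ell=\ell(\max_j n_j+|w|)$, and let $\Theta>\max_j n_j+2(g+N)+1$. Let $z$ be the binary word of length $\Theta+\ell$ whose $1$s are at the positions
$$\Theta-n_j-1-g-j\qquad\text{and}\qquad\Theta-n_j-1\qquad(1\le j\le N).$$
This word is $g$-sparse. It starts with more than $g+N$ zeros, and $1$s from different pairs are more than $g+N$ apart.

By Lemma 7, the conductor outputs the whole expansion of $\xi$. So it outputs $z$, starting at some time $t_0$. That occurrence restarts writer $j$ at time $t_0+\Theta-n_j$, and causes no other restart. The new run of writer $j$ therefore lasts at least $\ell$ steps. By Lemma 7 again, it outputs $w^j$ from time $t_0+\Theta$. The stream then displays $w$. ∎

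## 7. Discounted-sum games

### 7.1 Undecidability

**Theorem 1.** Let $b>1$ be a non-integer rational, and let $\xi$ be rich in base $b$. The constrained existence problem of NEs is undecidable in discounted-sum games with discount factor $1/b$ and rewards in $\mathbb Q+\mathbb Q\xi$. This still holds for some fixed number of players, with a single finite threshold, which is an upper one.

*Proof.* **Construction.** Given a two-counter machine $\mathcal K$, we build a promise graph. Its accounts are those of the $N+1$ generators, together with $W^+$ and $W^-$. Its vertices store:

- the memory needed to restart the writers;
- the state of a deterministic automaton for tapes, which reads the stream and is reset at each start flag;
- the status of the current objection, if there is one;
- whether an objection has been completed since the last start flag.

When the stream displays the first point of a triple on some track, and no objection is in progress, the path may begin an objection. It then follows the marks of that track, with the amounts, demands and cuts of Section 4. This requires knowing when the third point is $1$ or $J$ steps ahead, which is guessed and then checked.

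There is no edge for a wrong guess, or for a start flag read during an objection. Finally, there is no edge that reads the last letter of a tape, unless an objection has been completed since its start flag.

All amounts lie in $[-C,C]$. The constants $g$, $J$, $K$, $K'$ and the number of accounts are independent of $\mathcal K$, and the graph is computable from $\mathcal K$.

**If $\mathcal K$ does not halt, then there is a feasible path.** Let every run of every generator follow the expansion of $\xi$. This determines the stream. Because of their flags, the tapes that occur in it are pairwise disjoint.

By Lemma 6, each of them contains a triple that is not sound. In each, we raise one objection given by Lemma 5, and we raise no other. This defines an infinite path, which is feasible by Lemmas 5 and 7.

**If $\mathcal K$ halts, then there is no feasible path.** By Lemma 6, some tape has only exact triples. By Lemma 8, that tape occurs in the stream of every feasible path. Such a path is infinite, so it completes an objection to one of those triples. By Lemma 5, one of its demands is not met, a contradiction.

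**Conclusion.** By Lemma 2, the machine does not halt if and only if the resulting game has an NE in which Witness gets at most $0$. ∎

By Lemma 1, Theorem 1 applies to some computable $\xi$, and to almost every real $\xi$. When $\xi$ is rational, it speaks of ordinary discounted-sum games, in which the problem is co-recursively enumerable [7, 9].

**Corollary 1.** Let $b>1$ be a non-integer rational. If some rational number is rich in base $b$, and in particular if one has a dense orbit, then the constrained existence problem of NEs in discounted-sum games with discount factor $1/b$ is $\mathsf{coRE}$-complete.

An algorithm for the general problem would thus show that no rational number has a dense orbit in any non-integer rational base. Under the hypothesis of Corollary 1, Nash rational verification is undecidable too, by the reduction in [7, Chapter 8].

### 7.2 The full picture under Conjecture 1

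**Theorem 2.** Assume Conjecture 1. Then TDS is decidable, while the constrained existence problem of NEs for a fixed rational discount factor $\beta$ is decidable if and only if $1/\beta$ is an integer.

*Proof.* The two decidability arguments are standard [6, 16], and we include them for completeness. Write $b=1/\beta$.

**TDS.** The case $c=c'$ is trivial. Otherwise, after an affine change, we must decide whether a rational $\zeta$ equals $\sum_nw_n\beta^{n+1}$ for some $w\in\{0,1\}^\omega$. If $\beta\ge1/2$, these sums fill the interval $[0,\beta/(1-\beta)]$.

If $\beta<1/2$, all tails of such a sum are below $1$. So $\zeta$ must lie in $[0,1)$, and $w$ must be its expansion. We compute the orbit of $\zeta$, rejecting if a digit is at least $2$, and accepting if a value repeats before that. A finite orbit makes this procedure stop. An infinite orbit requires $b$ to be a non-integer, so it is dense by the conjecture. It then enters $[2\beta,1)$ and produces a digit at least $2$.

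**Non-integer $b$.** The conjecture makes $1/q$ rich, and Corollary 1 applies.

**Integer $b$.** A play is an NE outcome if and only if, at each visit to a vertex of each player $i$, the discounted sum $X_i$ of their remaining rewards is at least their zero-sum value from that vertex [10]. Those values are rational and computable [21]. Let $M$ be an integer that bounds all the $|X_i|$.

For each player, we maintain a debt $y$, initially the maximum of $-M$ and their lower threshold. At each of their vertices, we raise $y$ to the value of that vertex if it is lower. Along an edge with reward $r$, we replace $y$ with $\max\{-M,b(y-r)\}$. We reject if $y>M$.

If all constraints hold, then $y\le X_i$ throughout, and we never reject. If one fails, then the positive difference $y-X_i$ is multiplied by at least $b$ at each step, and we eventually reject. Upper thresholds are handled symmetrically. Since $b$ is an integer, the debts have bounded denominators. It remains to search for an infinite path in a finite graph. ∎

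## 8. Büchi games

We now turn to the second question left open in [7]. For $X\subseteq V$, call a play *$X$-consistent* if it is won by every player who controls a vertex of $X$ that it visits.

The *negotiation game* for $X$ and player $i$ is played as follows. From the current vertex, Prover proposes an $X$-consistent play $\pi$, and loses if she cannot. Challenger either accepts it, or *deviates*: he picks $k$ with $\pi_k\in V_i$ and a successor $w\ne\pi_{k+1}$ of $\pi_k$, and the game resumes from $w$. Prover wins if player $i$ loses the resulting play. That play is the accepted proposal, or the concatenation of the prefixes $\pi_0\cdots\pi_k$ if there are infinitely many deviations.

Let $\mathsf{nego}(X)$ be the set of vertices $v$ from which Prover has no winning strategy in the game for $X$ and the player controlling $v$. We use the following characterization [7, Chapter 4; 11], specialized to Büchi games, in which SPEs always exist [13].

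**Lemma 9.** The function $\mathsf{nego}$ is monotone. The SPE outcomes are exactly the $X^*$-consistent plays, where $X^*$ is its least fixed point.

The next lemma is essentially Ummels's algorithm for NEs [19].

**Lemma 10.** Given a finite graph, a starting vertex, sets $F_j$ and $X_j$ of vertices, and sets of required winners and required losers, one can decide in polynomial time whether some infinite path has those winners and losers, and is won by every $j$ whose set $X_j$ it visits.

*Proof.* For each vertex $u$, we look for such a path that visits $u$ infinitely often. We maintain a set $Z$ of forbidden vertices, initially empty.

Let $S$ be the set of vertices on closed walks through $u$ that avoid $Z$ and the sets $F_j$ of the required losers. Let $W=\{j\mid F_j\cap S\ne\emptyset\}$. We add to $Z$ all the sets $X_j$ with $j\notin W$, and repeat until $Z$ is stable.

By induction, every solution avoids $Z$, eventually stays in $S$, and is won only by players of $W$. So at the end, a solution can exist only if $S$ is nonempty, $W$ contains the required winners, and $u$ is reachable while avoiding $Z$. Conversely, under these conditions, going to $u$ and touring all of $S$ forever is a solution. ∎

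**Theorem 3.** The constrained existence problem of SPEs in Büchi games is decidable in polynomial time.

*Proof.* **A fixed point formula.** Fix $X$ and $i$. Call a deviation *marked* if the prefix $\pi_0\cdots\pi_k$ meets $F_i$. Prover wins if and only if she always proposes plays lost by player $i$, and ensures that there are finitely many marked deviations.

This is a co-Büchi game, so her winning region is $\mu Y.\,\nu Z.\,\mathsf{Pre}(Y,Z)$. Here, $\mathsf{Pre}(Y,Z)$ is the set of vertices from which some $X$-consistent play, lost by player $i$, has all its marked deviations leading to $Y$ and all its other deviations leading to $Z$.

**Computing $\mathsf{Pre}$.** We add to each vertex a bit recording whether $F_i$ has been visited so far, the current vertex included. We keep an edge $vv'$ with $v\in V_i$ only if all the other successors of $v$ lie in $Y$ when the bit is set, and in $Z$ when it is not. We then apply Lemma 10, with $X_j=X\cap V_j$ and with $i$ as a required loser.

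**Conclusion.** The formula is evaluated with polynomially many computations of $\mathsf{Pre}$, so $\mathsf{nego}$ is computable in polynomial time. Iterating it from $\emptyset$ yields $X^*$ in at most $\mathsf{card}\,V$ steps. Thresholds on Boolean payoffs are either unsatisfiable or amount to required winners and losers. By Lemma 9, one last application of Lemma 10 decides the problem. ∎

## Discussion

For Büchi games, subgame perfection turns out to be as tractable as Nash equilibrium. For discounted-sum games, our answer falls short of unconditional undecidability with rational rewards. What is missing is one rational number whose expansion, in one non-integer rational base, contains all sufficiently sparse words.

This changes what can be expected from TDS. Its natural algorithm terminates if non-periodic expansions of rationals are dense. A proof of that statement would make TDS decidable and, at the same time, make the equilibrium problem undecidable. General algorithms for discounted-sum games should therefore aim at approximation, or at integer bases.

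Our hypothesis serves a single purpose: it forces one play to face every finite challenge. We do not know whether the players' incentives can do so on their own.

**Open Problem 1.** Can the hypothesis of Corollary 1 be removed?

**Open Problem 2.** Does Theorem 1 hold with two or three players?

## References

[1] S. Akiyama, C. Frougny, J. Sakarovitch. Powers of rationals modulo 1 and rational base number systems. *Israel J. Math.* 168, 2008.

[2] R. Alur, D. Dill. A theory of timed automata. *Theor. Comput. Sci.* 126, 1994.

[3] N. Bertrand, P. Ghorpade, S. Rajasekaran, S. Rubin, M. Y. Vardi. The stochastic target discounted-sum problem. arXiv:2609.03670, 2026.

[4] F. Blanchard. β-expansions and symbolic dynamics. *Theor. Comput. Sci.* 65, 1989.

[5] U. Boker. Discounted-sum automata: reductions between the universality problems. arXiv:2612.01332, 2026.

[6] U. Boker, T. A. Henzinger, J. Otop. The target discounted-sum problem. *LICS*, 2015.

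[7] L. Brice. *Equilibria in Multiplayer Graph Games: An Algorithmic Study.* PhD thesis, Université libre de Bruxelles. arXiv:2605.19954.

[8] L. Brice, J.-F. Raskin, M. van den Bogaard. On the complexity of SPEs in parity games. *CSL*, 2022.

[9] L. Brice, J.-F. Raskin, M. van den Bogaard. Rational verification for Nash and subgame-perfect equilibria in graph games. *MFCS*, 2023.

[10] T. Brihaye, J. De Pril, S. Schewe. Multiplayer cost games with simple Nash equilibria. *LFCS*, 2013.

[11] J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Math. Oper. Res.* 42, 2017.

[12] A. Goeminne. Constrained existence of weak subgame perfect equilibria in multiplayer Büchi games. *Inf. Process. Lett.*, 2020.

[13] E. Grädel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.

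[14] T. A. Henzinger, P. Kopke, A. Puri, P. Varaiya. What's decidable about hybrid automata? *J. Comput. Syst. Sci.* 57, 1998.

[15] M. Minsky. Recursive unsolvability of Post's problem of "tag" and other topics in theory of Turing machines. *Ann. Math.* 74, 1961.

[16] S. Rajasekaran, S. Bansal, M. Y. Vardi. Multi-agent systems with quantitative satisficing goals. *IJCAI*, 2023.

[17] A. Rényi. Representations for real numbers and their ergodic properties. *Acta Math. Acad. Sci. Hungar.* 8, 1957.

[18] J. Schmeling. Symbolic dynamics for β-shifts and self-normal numbers. *Ergodic Theory Dynam. Systems* 17, 1997.

[19] M. Ummels. The complexity of Nash equilibria in infinite multiplayer games. *FoSSaCS*, 2008.

[20] M. Ummels, D. Wojtczak. The complexity of Nash equilibria in stochastic multiplayer games. *Log. Methods Comput. Sci.* 7, 2011.

[21] U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theor. Comput. Sci.* 158, 1996.
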